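\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\PH}{\operatorname{PH}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\seq}[1]{{}^{<\nu}#1}
\newcommand{\cat}{{}^\frown}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}

\title[Stationary common neighbors]
{Stationary common neighbors from the tree property}
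\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02. Secondary 03E35, 03E55}
\keywords{Highly connected Ramsey relations, weakly compact cardinals,
tree property, L\'evy collapse}

\begin{document}
\begin{abstract}
Li proved that, once a weakly compact cardinal $\kappa$ is L\'evy collapsed
to the successor of an uncountable regular $\nu$, every coloring of
$[\kappa]^2$ with fewer than $\nu$ colors has a stationary
common-neighborhood property. For $\nu=\omega_1$, this yields
$\omega_2\to_{\hc,<5}(\omega_2)^2_\omega$ and $\PH_1(\omega_2)$.
We give a short proof of the full theorem directly from the tree property,
with no elementary embeddings or submodels. Pointwise limits of conditions
produce a closed tree of stationary sets, and pressing down on this tree
gives the theorem.
\end{abstract}
\maketitle

\section{The results}\label{sec:results}

In what follows, $\nu<\kappa$ are uncountable regular cardinals and
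$\lambda<\nu$ is an infinite cardinal. The words \emph{club},
\emph{stationary} and \emph{bounded} refer to $\kappa$ unless we say otherwise.

Given $c:[\kappa]^2\to\lambda$, a color $i<\lambda$, vertices $x,z<\kappa$
and a set $B\subseteq\kappa$, write
\[
 N_i(x)=\{y\in\kappa\setminus\{x\}:c(x,y)=i\},\qquad
 \Gamma_i^B(\{x,z\})=B\cap N_i(x)\cap N_i(z).
\]
Li~\cite{Li} introduced the following property of $B$ and $i$:
\begin{equation}\label{eq:hubs}
 \forall F\in[B]^{<\kappa}\quad
 \{z\in B:(\forall x\in F)\ \Gamma_i^B(\{x,z\})\text{ is stationary}\}
 \text{ is stationary}.
\end{equation}
It ensures that any two vertices of $B$ are joined in $B$ by a four-edge
path of color $i$, even after a nonstationary set of other vertices is
removed. If every coloring has such $B$ and $i$, then the highly connected
Ramsey relation of Bergfalk--Hru\v{s}\'ak--Shelah~\cite{BHS} holds at
$\kappa$, and so does the partition hypothesis $\PH_1(\kappa,\lambda)$ of
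Bannister--Bergfalk--Moore--Todorcevic~\cite{BBMT}; see
\cite[Proposition~2.2 and Corollary~6.2]{Li}.

We give a new proof of the main theorem of~\cite{Li}.

\begin{theorem}[{Li \cite[Theorem~1.1]{Li}}]\label{thm:main}
Let $\kappa$ be weakly compact, let $\nu<\kappa$ be regular and uncountable,
and let $G\subseteq\Coll(\nu,{<}\kappa)$ be generic over $V$.
Then $V[G]$ satisfies the following: $\kappa=\nu^+$, and whenever
$\lambda<\nu$ is infinite and $c:[\kappa]^2\to\lambda$, some
$B\subseteq\kappa$ and $i<\lambda$ satisfy \eqref{eq:hubs}.
\end{theorem}

The proof gives a little more. It finds one stationary set $H\subseteq B$
such that
\begin{equation}\label{eq:tail}
 \forall x\in B\quad
 \{z\in H:\Gamma_i^B(\{x,z\})\text{ is nonstationary}\}\text{ is bounded}.
\end{equation}
Since $\kappa$ is regular, \eqref{eq:tail} implies that each set displayed
in \eqref{eq:hubs} contains a tail of $H$.

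Li's proof takes a normal ultrapower of a $\kappa$-sized elementary submodel
of $H(\kappa^+)$ and lifts the embedding in a further generic extension
\cite[Section~3]{Li}. Common neighbors are found in that extension and are
then brought back to $V[G]$ by means of a branching system of conditions
\cite[Lemmas~2.3--2.5]{Li}.

We never go beyond $V[G]$, and we use only that $\kappa$ is inaccessible and
has the tree property. Proposition~\ref{prop:tree} constructs a closed tree of
stationary sets which decides the colors at each vertex. The idea is to
decide the colors $c(x,\beta)$ separately for each $\beta<\kappa$, and then
to take the pointwise limit of the deciding conditions along a filter.
The filter need not be normal. Proposition~\ref{prop:extraction} obtains
\eqref{eq:tail} from the tree by applying one elementary lemma twice and
pressing down.

Several ingredients come from earlier work. The sets $B_i(s)$ below are
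modeled on Li's sets $U_i(p)$. Our two applications of
Lemma~\ref{lem:stable} do the work of \cite[Lemmas~2.3 and~2.4]{Li}, and the
last step of Proposition~\ref{prop:extraction} follows
\cite[Lemma~2.5]{Li}. Hru\v{s}\'ak--Shelah--Zhang used closed families of
positive sets, and recursions that eliminate one color at a time, to
obtain highly connected subgraphs \cite[Theorem~5.1]{HSZ}.
Such families were obtained from the collapse of a measurable cardinal by
Galvin--Jech--Magidor~\cite{GJM} and by Laver, and
Proposition~\ref{prop:tree} is an analogue for a single coloring. Our tree is
essentially a winning strategy for Choose in a cut-and-choose game
(see~\cite{HSTW}) whose cuts are the partitions
$\langle N_i(x):i<\lambda\rangle$. Lemma~\ref{lem:filter} is a form of the
classical filter property of weakly compact cardinals~\cite{KT}.

\section{Stationary trees and common neighbors}\label{sec:trees}

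This section involves no forcing. Let $c:[\kappa]^2\to\lambda$ be given.

\subsection{Stationary trees}

Write $\seq\gamma$ for the set of sequences of length less than $\nu$ with
values below $\gamma$. Call $T\subseteq\seq\kappa$ \emph{closed} if it
contains the union of each nonempty $\subseteq$-chain in $T$ of size less
than $\nu$.

\begin{definition}\label{def:tree}
A \emph{stationary tree for $c$} is a family $\langle R_s:s\in T\rangle$,
where $T\subseteq\seq\kappa$ is nonempty and closed, such that:
\begin{enumerate}
\item each $R_s$ is a stationary set of ordinals of cofinality $\nu$;
\item $R_t\subseteq R_s$ whenever $s\subseteq t$ are in $T$;
\item for all $s\in T$ and $x<\kappa$, there are $t\supseteq s$ in $T$ and
$i<\lambda$ with $R_t\subseteq N_i(x)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
Let $T\subseteq\seq\kappa$ be closed, and let $J:T\to\Pow(\lambda)$ satisfy
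$J(t)\subseteq J(s)$ whenever $s\subseteq t$. Every $s\in T$ has an extension
$s^*\in T$ such that $J(t)=J(s^*)$ for all $t\supseteq s^*$ in $T$.
\end{lemma}
\begin{proof}
Build a chain $\langle s_i:i\leq\lambda\rangle$ in $T$, starting with $s_0=s$
and taking unions at limits. If $s_i$ has an extension $t\in T$ with
$i\notin J(t)$, let $s_{i+1}$ be one. Otherwise, let $s_{i+1}=s_i$.
Put $s^*=s_\lambda$. If $t\supseteq s^*$ and $i\notin J(t)$, then the first
case applied at stage $i$, so $i\notin J(s^*)$.
\end{proof}

\subsection{Pressing down}

\begin{proposition}\label{prop:extraction}
Suppose $|\seq\gamma|<\kappa$ for all $\gamma<\kappa$, and $c$ has a
stationary tree. Then there are $i<\lambda$, $B\subseteq\kappa$ and a
stationary $H\subseteq B$ satisfying \eqref{eq:tail}.
\end{proposition}
\begin{proof}
Let $\langle R_s:s\in T\rangle$ be the tree. For $s\in T$ and $i<\lambda$, put
\[
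 B_i(s)=\{x<\kappa:R_t\subseteq N_i(x)\text{ for some }t\supseteq s
                                                    \text{ in }T\}.
\]
The sets $B_i(s)$ shrink as $s$ is extended, and
$\bigcup_{i<\lambda}B_i(s)=\kappa$ by Definition~\ref{def:tree}(3).
Apply Lemma~\ref{lem:stable} to
\[
 I(s)=\{i<\lambda:R_s\cap B_i(s)\text{ is stationary}\},
\]
and obtain $r\in T$ such that $I(u)=I(r)$ for all $u\supseteq r$ in $T$.

Consider any $\delta\in R_r$ with $\ran(r)\subseteq\delta$. The set
$T_\delta=T\cap\seq\delta$ is closed and contains $r$. Apply
Lemma~\ref{lem:stable} to the map $s\mapsto\{i<\lambda:\delta\in B_i(s)\}$
on $T_\delta$. Its values are nonempty, so we obtain $s_\delta\supseteq r$ in
$T_\delta$ and $i_\delta<\lambda$ such that
\begin{equation}\label{eq:persistent}
 \delta\in B_{i_\delta}(t)\qquad
 \text{for all }t\supseteq s_\delta\text{ in }T_\delta.
\end{equation}
Since $\delta$ has cofinality $\nu$, the range of $s_\delta$ is bounded in
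$\delta$. By Fodor's lemma, one bound $\gamma$ works for stationarily many
$\delta$. As $|\seq\gamma\times\lambda|<\kappa$, the pair
$(s_\delta,i_\delta)$ takes a constant value $(s,i)$ on a stationary set
$H\subseteq R_r$.

Let $B=B_i(s)$. By \eqref{eq:persistent}, $H\subseteq B\subseteq B_i(r)$.
Thus $H\subseteq R_r\cap B_i(r)$, and so $i\in I(r)$.

Given $x\in B$, choose $t\supseteq s$ in $T$ with $R_t\subseteq N_i(x)$.
All but boundedly many $z\in H$ satisfy $\ran(t)\subseteq z$. For such $z$,
\eqref{eq:persistent} gives $z\in B_i(t)$, so some $u\supseteq t$ in $T$ has
$R_u\subseteq N_i(z)$. Therefore
\[
 R_u\cap B_i(u)\subseteq N_i(x)\cap N_i(z)\cap B=\Gamma_i^B(\{x,z\}).
\]
The left side is stationary because $i\in I(r)=I(u)$.
\end{proof}

\section{The collapse and limits of conditions}\label{sec:collapse}

Assume now that $\kappa$ is weakly compact. That is, $\kappa$ is strongly
inaccessible, and every tree of height $\kappa$ with levels of size less than
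$\kappa$ has a cofinal branch. Let $E$ be the stationary set of ordinals
below $\kappa$ that have cofinality $\nu$ in $V$.

We regard a condition in $\PP=\Coll(\nu,{<}\kappa)$ as a set of fewer than
$\nu$ triples $(\alpha,\xi,\eta)$, with $\nu\leq\alpha<\kappa$, $\xi<\nu$ and
$\eta<\alpha$, in which $\eta$ is a function of $(\alpha,\xi)$. Stronger
conditions are larger sets. We need only the textbook facts about $\PP$
\cite[Theorem~15.22 and Lemma~22.25]{Jech}. It has size $\kappa$, is
${<}\nu$-closed and $\kappa$-c.c., and forces $\kappa=\nu^+$. In particular,
it adds no sequences of ordinals of length less than $\nu$, so the members
of $E$ keep cofinality $\nu$. Every club in the extension contains a club
from $V$.

\subsection{Limits along a filter}\label{sec:limits}

In this subsection we work in $V$.

\begin{lemma}\label{lem:filter}
For any subsets $A_\xi$ $(\xi<\kappa)$ of $\kappa$, there is a proper
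$\kappa$-complete filter $U$ on $\kappa$ that contains $E$, every club, and
one of $A_\xi$ and $\kappa\setminus A_\xi$ for each $\xi$.
\end{lemma}
\begin{proof}
For $\gamma<\kappa$ and $h:\gamma\to2$, let
\[
 E_h=\{\beta\in E:(\forall\xi<\gamma)\
                    (\beta\in A_\xi\leftrightarrow h(\xi)=1)\}.
\]
For fixed $\gamma$, these sets divide $E$ into fewer than $\kappa$ pieces, so
one is stationary. Hence the functions $h$ with $E_h$ stationary form a tree
of height $\kappa$ with levels of size less than $\kappa$. Let $b:\kappa\to2$
be the union of a cofinal branch. The sets $E_{b\res\gamma}\cap C$, for
$\gamma<\kappa$ and $C$ club, generate the required filter.
\end{proof}

Let $\dot c$ be a name which is forced to be a function from $[\kappa]^2$ to
$\lambda$. List $\PP\times\kappa$ as $\langle(p_a,x_a):a<\kappa\rangle$.
For each $\beta<\kappa$, choose conditions $q_\beta(s)$, $s\in\seq\kappa$,
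by recursion on the length of $s$. Start with
$q_\beta(\varnothing)=\varnothing$ and take unions at limits. At successors,
choose $q_\beta(s\cat a)\supseteq q_\beta(s)$ so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q_\beta(s\cat a)\supseteq p_a$ if $p_a$ is compatible with $q_\beta(s)$;
\item $q_\beta(s\cat a)$ decides $\dot c(x_a,\beta)$ if $\beta\ne x_a$.
\end{enumerate}
Take $U$ from Lemma~\ref{lem:filter} for the $\kappa$ many sets
\begin{equation}\label{eq:measured}
 \{\beta:e\in q_\beta(s)\}\qquad\text{and}\qquad
 \{\beta\ne x_a:q_\beta(s\cat a)\Vdash\dot c(x_a,\beta)=i\},
\end{equation}
where $e$ is a triple, $s\in\seq\kappa$, $a<\kappa$ and $i<\lambda$.
\emph{Almost all} will mean all members of some set in $U$.
By $\kappa$-completeness, if a union of fewer than $\kappa$ of the sets
\eqref{eq:measured} is in $U$, then so is one of them.
So (b) gives a color $i(s,a)$ such that
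\begin{equation}\label{eq:color}
 \beta\ne x_a\quad\text{and}\quad
 q_\beta(s\cat a)\Vdash\dot c(x_a,\beta)=i(s,a)
 \qquad\text{for almost all }\beta.
\end{equation}
Define the \emph{limit}
\[
 q(s)=\{e:e\in q_\beta(s)\text{ for almost all }\beta\}.
\]

\begin{lemma}\label{lem:limit}
Let $s\in\seq\kappa$.
\begin{enumerate}
\item $q(s)$ is a condition, and $q(t)\subseteq q(s)$ for $t\subseteq s$.
If $s$ has limit length, then $q(s)=\bigcup_{t\subsetneq s}q(t)$.
\item Every condition $p\supseteq q(s)$ is compatible with $q_\beta(s)$ for
almost all $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), each subset of $q(s)$ of size at most $\nu$ lies inside a single
$q_\beta(s)$, by $\kappa$-completeness. Hence $|q(s)|<\nu$, and $q(s)$ is
itself a subset of a condition. Monotonicity is inherited from the
$q_\beta$. If $s$ has limit length and $e\in q(s)$, then
$\bigcup_{t\subsetneq s}\{\beta:e\in q_\beta(t)\}\in U$, so $e\in q(t)$ for
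some $t\subsetneq s$.

For (2), consider the triples $(\alpha,\xi,\eta)$ with $\eta<\alpha$ such
that $p$ assigns to $(\alpha,\xi)$ a value other than $\eta$. There are fewer
than $\kappa$ of them, and none is in $q(s)$. So each is missing from almost
all $q_\beta(s)$. By $\kappa$-completeness, almost all $q_\beta(s)$ omit all
of them, and then $p\cup q_\beta(s)$ is a condition.
\end{proof}

\subsection{The tree in the extension}

\begin{proposition}\label{prop:tree}
Let $G\subseteq\PP$ be generic over $V$. In $V[G]$, every
$c:[\kappa]^2\to\lambda$ has a stationary tree.
\end{proposition}
\begin{proof}
Carry out Section~\ref{sec:limits} for a name $\dot c$ for $c$.
In $V[G]$, define
\[
 T=\{s\in\seq\kappa:q(s)\in G\},\qquad
 R_s=E\cap\bigcap_{t\cat a\subseteq s}N_{i(t,a)}(x_a).
\]
We have $\varnothing\in T$. A condition contained in $\bigcup G$ belongs to
$G$, so Lemma~\ref{lem:limit}(1) shows that $T$ is closed.
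Clause (2) of Definition~\ref{def:tree} is immediate.

For clause (1), let $s\in T$ and let $C\in V$ be club. Given a condition
$p\supseteq q(s)$, choose $\beta\in E\cap C$ such that $q_\beta(s)$ is
compatible with $p$ and
\[
 \beta\ne x_a\quad\text{and}\quad
 q_\beta(s)\Vdash\dot c(x_a,\beta)=i(t,a)
 \qquad\text{whenever }t\cat a\subseteq s.
\]
Almost all $\beta$ qualify, by Lemma~\ref{lem:limit}(2) and
\eqref{eq:color}. Then $p\cup q_\beta(s)$ forces $\beta\in\dot R_s\cap C$.
So the conditions forcing $\dot R_s\cap C\ne\varnothing$ are dense below
$q(s)\in G$. Thus $R_s$ meets every club from $V$, and it is stationary
in $V[G]$.

For clause (3), let $s\in T$ and $x<\kappa$. Given a condition
$p\supseteq q(s)$, choose $a$ with $(p_a,x_a)=(p,x)$.
By Lemma~\ref{lem:limit}(2) and (a), $p\subseteq q_\beta(s\cat a)$ for
almost all $\beta$, so $p\subseteq q(s\cat a)$. Thus the conditions
$q(s\cat a)$ with $x_a=x$ are dense below $q(s)$, and one of them is in $G$.
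For this $a$, we have $s\cat a\in T$ and
$R_{s\cat a}\subseteq N_{i(s,a)}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $V[G]$, both $\nu$ and $\kappa=\nu^+$ are regular. For $\gamma<\kappa$,
the set $\seq\gamma$ is the same as in $V$, where it has size less than
$\kappa$. Given an infinite $\lambda<\nu$ and $c:[\kappa]^2\to\lambda$,
Proposition~\ref{prop:tree} provides a stationary tree for $c$.
Proposition~\ref{prop:extraction} then gives \eqref{eq:tail}, and hence
\eqref{eq:hubs}.
\end{proof}

\end{document}
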